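\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\tmw}{transient-mw}
\DeclareMathOperator{\pmw}{partition-mw}
\DeclareMathOperator{\dmw}{definable-mw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{Ball}
\let\le\leqslant
\let\ge\geqslant
\let\preceq\preccurlyeq

\title{A Short Proof of the Equivalence of Variants of Merge-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

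\begin{document}
\maketitle

\begin{abstract}
Merge-width is a family of graph parameters that has variants based on
sequences of flips, on sequences of partitions, and on vertex orderings.
Drabik, Dumas, Geniet, Nowakowski, Pilipczuk, and Toru\'nczyk showed that all
four notions are bounded on the same graph classes. We give a short proof of
their theorem directly from the definitions. The vertex ordering is built by
greedily picking up to three vertices in each part of a merge sequence, and its
analysis uses neither dual sets nor VC-dimension. We also recover the versions
of the theorem for almost bounded merge-width and for clique-width.
\end{abstract}

\section{Introduction}

Dreier and Toru\'nczyk~\cite{DT25} introduced merge-width as a common
framework for sparsity theory and twin-width. Its definition asks for two
pieces of data, a sequence of partitions and a sequence of sets of vertex
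pairs. Drabik et al.~\cite{Dra26} proved that much less is enough: the
partitions alone, or just an ordering of the vertices. Their conversion of
partitions into merge sequences has since been used to show that monadically
dependent classes have almost bounded merge-width~\cite{DMPT26}, and a version
of it appears in the model-checking algorithm for those classes~\cite{DMT26}.

In this paper we give a short proof of this equivalence which relies on no
external result. We begin with the definition of merge-width.

\subsection{Merge-width}

Let $G=(V,E)$ be a graph. For $A,B\subseteq V$, let $AB$ be the set of
unordered pairs $ab$ with $a\in A$, $b\in B$, and $a\ne b$. A partition $\P$ of
$V$ is \emph{homogeneous modulo} $R\subseteq\binom V2$ if for all $A,B\in\P$,
including $A=B$, the set $AB\setminus R$ does not contain both an edge and a
non-edge. Write $\P\preceq\Q$ when $\P$ refines $\Q$. A \emph{partition
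sequence} is a sequence $\P_1\preceq\dots\preceq\P_m$ that starts with the
partition into singletons and ends with $\{V\}$.

A \emph{merge sequence} consists of a partition sequence and sets
$R_1\subseteq\dots\subseteq R_m\subseteq\binom V2$ of \emph{resolved} pairs
such that each $\P_t$ is homogeneous modulo $R_t$. Its \emph{radius-$r$ width}
is the largest number of parts of $\P_t$ met by a ball of radius $r$ in the
graph $(V,R_{t+1})$, over all $t<m$. The least width attained by a merge
sequence is the \emph{radius-$r$ merge-width} $\mw_r(G)$. A class has
\emph{bounded merge-width} if $\mw_r$ is bounded on it for each $r\in\N$. The
same terminology applies to the three variants, which are defined in
Section~\ref{sec:variants}.

\subsection{Main result}

\begin{theorem}[{\cite[Thm.~1.1]{Dra26}}]\label{thm:main}
For every graph class, the four properties below are equivalent:
\begin{enumerate}[nosep]
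\item bounded merge-width,
\item bounded transient merge-width,
\item bounded partition merge-width,
\item bounded definable merge-width.
\end{enumerate}
\end{theorem}

The implications $(1)\to(2)\to(3)$ and $(4)\to(3)$ are routine. We compare our
treatment of the other two with the original one.

\begin{description}[leftmargin=0pt]
\item[From partitions to merge sequences, $(3)\to(1)$.]
As in~\cite{Dra26}, we refine each partition by neighbourhoods in a
transversal. There, the analysis rests on a metric conversion lemma of Bonnet
et al.~\cite{BBE25}, proved by bounding diameters of graphs and bipartite
graphs and by classifying the disconnected bipartite graphs with disconnected
complement. We replace this by a look at six vertices (Lemma~\ref{lem:six}).
The constant $5$ that we get, in place of $6$, was already noted
in~\cite[Sec.~7]{DMT26}.

\item[From merge sequences to orderings, $(1)\to(4)$.]
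This is the hard implication. The proof in~\cite{Dra26} applies a second metric
conversion lemma~\cite[Thm.~3.5]{BDG22}, which requires a set of vertices
containing \emph{witnesses} for each part and a \emph{dual} for each pair of
parts. Small duals exist because the VC-dimension is bounded. Most of the work
goes into splitting certain parts consistently, and into showing that duals do
not accumulate along the sequence.

We keep the witnesses, which originate in~\cite{BDG22} and are chosen as
in~\cite[Lem.~6.6]{Dra26}, and we discard the duals and the splitting. We then
obtain a flip whose edges may join vertices that are arbitrarily far apart in
the graph of resolved pairs. The new observation is that such edges are
harmless: they can only lead into neighbourhood classes that are covered by two
balls of radius $3$ (Lemma~\ref{lem:narrow}). Consequently each ball of the
flip is covered by a bounded number of balls of the graph of resolved pairs,
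and this suffices for counting parts.
\end{description}

The resulting bound on $\dmw_r$ depends on $\mw_{3r+1}$, as opposed to
$\mw_{17r+3}$ in~\cite{Dra26}. It is polynomial when $r$ and the VC-dimension
are fixed, which gives the next result. Here a family of parameters is
\emph{almost bounded} on a class if for each $r$ its value on the $n$-vertex
graphs of the class is $n^{o(1)}$.

\begin{theorem}[{\cite[Thm.~1.3]{Dra26}}]\label{thm:almost}
On a hereditary graph class, if one of the four notions of merge-width is
almost bounded, then so are the others.
\end{theorem}

Our bound has $r$ in the exponent, while that of~\cite{Dra26} does not. The
difference matters at radius~$\infty$, that is, for $r\ge|V|$. In
Appendix~\ref{app} we put the duals back and recover the original bound, so
that the following is covered as well. The appendix is not used for
Theorems~\ref{thm:main} and~\ref{thm:almost}.

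\begin{theorem}[{\cite[Thm.~1.2]{Dra26}}]\label{thm:cw}
Each of $\mw_\infty$, $\tmw_\infty$, $\pmw_\infty$, and $\dmw_\infty$ is
bounded on exactly the classes of bounded clique-width.
\end{theorem}

\section{Preliminaries}

\subsection{Graphs, neighbourhoods, and partitions}

Throughout, $G=(V,E)$ is a finite simple graph with at least two vertices. We
set $E(u,v)=1$ if $uv$ is an edge and $E(u,v)=0$ otherwise, so $E(u,u)=0$. For
$S\subseteq V$, we write $u\equiv_S u'$ if $E(u,s)=E(u',s)$ for all $s\in S$.
The \emph{neighbourhood complexity} $\pi_G(M)$ is the largest number of classes
of $\equiv_S$ over all $S$ with $|S|\le M$. For Theorem~\ref{thm:main} we only
need that $\pi_G(M)\le 2^M$.

The partition $\Nn_S$ into \emph{atomic types} over $S$ consists of the
singletons $\{s\}$ for $s\in S$ and the classes of $\equiv_S$ on
$V\setminus S$. For a partition $\P$, we denote by $\P[S]$ the partition
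obtained by splitting every part of $\P$ according to $\equiv_S$.

\subsection{Flips and distances}

For $R\subseteq\binom V2$, distances and balls in the graph $(V,R)$ are denoted
by $\dist_R$ and $\Ball^r_R$. If $\P$ is homogeneous modulo $R$ and $x,x'$ lie
in the same part of $\P$, then
\begin{equation}\label{eq:hom}
E(w,x)=E(w,x')\qquad\text{whenever $\dist_R(w,x)>1$ and $\dist_R(w,x')>1$.}
\end{equation}

A \emph{$\P$-flip} of $G$ is obtained by choosing some pairs of parts
$A,B\in\P$, with $A=B$ allowed, and exchanging edges and non-edges within each
chosen $AB$. Thus $\P$ is homogeneous modulo $R$ exactly when some $\P$-flip
has all its edges in $R$. The \emph{flip metric} $\dist_\P$
of~\cite{Gaj23} is the pointwise maximum of the distance functions of all
$\P$-flips, and its balls are denoted by $\Ball^r_\P$. It satisfies the
triangle inequality. If $\P\preceq\Q$, then every $\Q$-flip is a $\P$-flip, so
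$\dist_\Q\le\dist_\P$.

\subsection{Counting types in a ball}

Both conversions use the following observation, which is
essentially~\cite[Lem.~5.3]{Dra26}.

\begin{lemma}\label{lem:count}
Let $\P$ be a partition of $V$ and let $z\in V$. Take balls either in
$\dist_R$, where $\P$ is homogeneous modulo $R$, or in $\dist_\Q$, where
$\P\preceq\Q$.
\begin{enumerate}[nosep,label=(\alph*)]
\item If $u,u'\in\Ball^r(z)$ lie in the same part of $\P$ and
$E(u,w)\ne E(u',w)$, then $w\in\Ball^{r+1}(z)$.
\item If $\Ball^{r+1}(z)$ meets at most $k$ parts of $\P$ and contains at most
$M$ vertices of a set $S$, then $\Ball^r(z)$ meets at most $k\cdot\pi_G(M)$
parts of $\P[S]$ and at most $M+k\cdot\pi_G(M)$ parts of~$\Nn_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may assume $w\notin\{u,u'\}$. In the first setting, one of $uw,u'w$
belongs to $R$. In the second, $w$ is adjacent to $u$ or $u'$ in every
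$\Q$-flip, so it is within distance $r+1$ of $z$ in every $\Q$-flip.

By (a), the part of $\P[S]$ containing a vertex of $\Ball^r(z)$ is determined
by its part in $\P$ and its neighbourhood in $S\cap\Ball^{r+1}(z)$. This gives
the first bound in (b). For the second, add the at most $M$ singletons of
vertices of $S$ in the ball.
\end{proof}

\section{Variants of Merge-Width}\label{sec:variants}

We now define the three variants from~\cite{Dra26} and record the routine
inequalities.

\begin{definition}
Fix $r\in\N$. Each parameter below is the least $k$ for which the stated object
exists.
\begin{itemize}[nosep]
\item $\tmw_r(G)$: a partition sequence $\P_1,\dots,\P_m$ with a $\P_t$-flip
$G_t$ for each $t$, such that for $t<m$ every ball of radius $r$ in $G_{t+1}$
meets at most $k$ parts of $\P_t$.
\item $\pmw_r(G)$: a partition sequence $\P_1,\dots,\P_m$ such that for $t<m$
every ball $\Ball^r_{\P_{t+1}}(z)$ meets at most $k$ parts of $\P_t$.
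\item $\dmw_r(G)$: a total order on $V$ such that for each of its prefixes $S$,
every ball $\Ball^r_{\Nn_S}(z)$ meets at most $k$ parts of $\Nn_S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:easy}
For all $r\in\N$,
\begin{gather*}
\pmw_r(G)\le\tmw_r(G)\le\mw_r(G),\\
\pmw_r(G)\le 2\cdot\dmw_r(G)+1.
\end{gather*}
\end{lemma}

\begin{proof}
A ball in $\dist_{\P_t}$ is contained in the corresponding ball of any
$\P_t$-flip, and in a merge sequence some $\P_t$-flip is a subgraph of
$(V,R_t)$. This gives the first line. For the second, the partitions $\Nn_S$,
for the prefixes $S$ of an order taken from longest to shortest, form a
partition sequence. Adding a vertex $v$ to $S$ splits each part of $\Nn_S$ into
at most two parts other than $\{v\}$.
\end{proof}

\section{From Partitions to Resolved Pairs}\label{sec:merge}

In this section we prove the implication $(3)\to(1)$.

\begin{theorem}\label{thm:merge}
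If $\pmw_{5r+1}(G)=k$, then $\mw_r(G)\le k\cdot\pi_G(k)$.
\end{theorem}

We will resolve all pairs that are close in the flip metric. The next lemma
says that this is enough.

\begin{lemma}\label{lem:six}
If $S$ meets every part of a partition $\P$, then $\P[S]$ is homogeneous modulo
$\{uv\in\binom V2:\dist_\P(u,v)\le5\}$.
\end{lemma}

\begin{proof}
Let $X,Y\in\P$, and let $u,u'\in X$ and $v,v'\in Y$ satisfy $u\equiv_S u'$,
$v\equiv_S v'$, $E(u,v)=1$, and $E(u',v')=0$. We have to show that
$\dist_\P(u,v)\le5$ or $\dist_\P(u',v')\le5$.

Colour a pair $(a,b)\in X\times Y$ red if $E(a,b)=1$ and blue otherwise. In any
$\P$-flip, all pairs of one of the two colours consist of adjacent or equal
vertices. Hence two vertices joined both by a red walk and by a blue walk of
length at most $5$ are at distance at most $5$ in $\dist_\P$. Since $uv$ is red
and $u'v'$ is blue, it suffices to find such a blue walk from $u$ to $v$, or
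such a red walk from $u'$ to~$v'$.

Pick $x\in S\cap X$ and $y\in S\cap Y$. Each of the walks $u\,y\,u'$ and
$v\,x\,v'$ is monochromatic. If both are red, then $u'\,y\,u\,v\,x\,v'$ is red.
If both are blue, then $u\,y\,u'\,v'\,x\,v$ is blue. Otherwise, by the symmetry
between $X$ and $Y$, assume that the first is red and the second is blue. Then,
depending on the colour of $uv'$, either $u'\,y\,u\,v'$ is red or
$u\,v'\,x\,v$ is blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Let $\P_1,\dots,\P_m$ witness that $\pmw_{5r+1}(G)=k$. Order $V$ arbitrarily,
let $S_t$ consist of the first vertex of each part of $\P_t$, and put
\[
R_t=\{uv\in\tbinom V2:\dist_{\P_t}(u,v)\le5\}.
\]
Then $S_t\supseteq S_{t+1}$, so $\P_t[S_t]\preceq\P_{t+1}[S_{t+1}]$, and also
$R_t\subseteq R_{t+1}$. By Lemma~\ref{lem:six},
\[
(\P_1[S_1],R_1),\ \dots,\ (\P_m[S_m],R_m),\ \bigl(\{V\},\tbinom V2\bigr)
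\]
is a merge sequence. For $t<m$, the ball $\Ball^{5r+1}_{\P_{t+1}}(z)$ meets at
most $k$ parts of $\P_t$, and thus contains at most $k$ vertices of $S_t$. By
Lemma~\ref{lem:count}(b), the set
$\Ball^r_{R_{t+1}}(z)\subseteq\Ball^{5r}_{\P_{t+1}}(z)$ meets at most
$k\cdot\pi_G(k)$ parts of $\P_t[S_t]$. Finally, $\P_m[S_m]$ has at most
$\pi_G(1)$ parts altogether.
\end{proof}

\section{From Merge Sequences to Vertex Orderings}\label{sec:order}

We turn to the implication $(1)\to(4)$.

\begin{theorem}\label{thm:order}
Let $k=\mw_{3r+1}(G)$ and $K=3k+k\cdot\pi_G(3k)$. Then
\[
\dmw_r(G)\le K(2K+1)^r.
\]
\end{theorem}

\subsection{Witnesses and narrow types}

Let $\P$ be homogeneous modulo $R$. A set is \emph{scattered} for $(\P,R)$ if
it has at most three vertices in each part of $\P$, and any two of its vertices
in the same part are at distance more than $2$ in $(V,R)$. A \emph{witness set}
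is an inclusion-wise maximal scattered set.

In this subsection we fix a set $S\subseteq V$ that contains a witness set $W$
for $(\P,R)$. Distances and balls refer to $(V,R)$ unless stated otherwise. Two
vertices are \emph{far} if their distance exceeds $3$, and a part of $\Nn_S$ is
\emph{narrow} if it is contained in the union of two balls of radius~$3$.

\begin{lemma}\label{lem:far}
If $u\equiv_S u'$ and $w$ is far from both $u$ and $u'$, then
$E(u,w)=E(u',w)$.
\end{lemma}

\begin{proof}
Let $X\in\P$ contain $w$. We find $s\in W\cap X$ at distance more than $1$ from
both $u$ and $u'$. If $|W\cap X|=3$, then each of $u,u'$ is within distance $1$
of at most one of these three vertices, and we take a remaining one. Otherwise,
by maximality of $W$, some $s\in W\cap X$ is within distance $2$ of $w$, and we
take this one. Now \eqref{eq:hom} and $s\in S$ give
\[
E(u,w)=E(u,s)=E(u',s)=E(u',w).\qedhere
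\]
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $A,B\in\Nn_S$, $u,u'\in A$, and $v,v'\in B$. Suppose that $uv$ and $u'v'$
are far pairs with $E(u,v)\ne E(u',v')$. Then $B$ is narrow and
$\dist(u,v')\le3$.
\end{lemma}

\begin{proof}
If some $w\in B$ were far from both $u$ and $u'$, then three applications of
Lemma~\ref{lem:far} would give
\[
E(u,v)=E(u,w)=E(u',w)=E(u',v').
\]
Hence $B\subseteq\Ball^3(u)\cup\Ball^3(u')$. As $v'$ is far from $u'$, it lies
in the first ball.
\end{proof}

\begin{lemma}\label{lem:cover}
If every ball of radius $3r$ meets at most $K$ parts of $\Nn_S$, then there is
an $\Nn_S$-flip $G'$ of $G$ such that every ball $\Ball^r_{G'}(z)$ meets at
most $K(2K+1)^r$ parts of $\Nn_S$.
\end{lemma}

\begin{proof}
Obtain $G'$ by flipping those pairs $A,B\in\Nn_S$ for which $AB$ contains an
edge of $G$ with far ends. Consider an edge $uv$ of $G'$ with far ends
$u\in A$ and $v\in B$. The pair $A,B$ must have been flipped, so $uv$ is a
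non-edge of $G$, while $AB$ also contains an edge of $G$ with far ends. By
Lemma~\ref{lem:narrow}, $B$ is narrow and meets $\Ball^3(u)$. To summarise,
\begin{equation}\label{eq:step}
\text{each neighbour of $u$ in $G'$ lies in $\Ball^3(u)$ or in a narrow part
meeting $\Ball^3(u)$.}
\end{equation}

We show by induction on $j\le r$ that $\Ball^j_{G'}(z)$ is covered by at most
$(2K+1)^j$ balls of radius $3j$ in $(V,R)$. This is clear for $j=0$. For
$j<r$, by \eqref{eq:step}, a ball $\Ball^{3j}(c)$ and all its neighbours in
$G'$ are covered by $\Ball^{3j+3}(c)$ together with the narrow parts meeting
$\Ball^{3j+3}(c)$. There are at most $K$ such parts, each covered by two balls
of radius $3$. So each ball of the cover gives rise to at most $2K+1$ balls of
radius $3j+3$, which completes the induction. The case $j=r$ proves the lemma.
\end{proof}

\subsection{Constructing the ordering}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
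Take a merge sequence $(\P_1,R_1),\dots,(\P_m,R_m)$ of radius-$(3r+1)$ width
$k$. Passing from $t+1$ to $t$ can only shrink parts and increase distances, so
a scattered set for $(\P_{t+1},R_{t+1})$ is scattered for $(\P_t,R_t)$.
Extending greedily, we obtain
\[
W_m\subseteq W_{m-1}\subseteq\dots\subseteq W_1=V,
\]
where $W_t$ is a witness set for $(\P_t,R_t)$. Choose an order on $V$ in which
every $W_t$ is a prefix, and let $S$ be any prefix of this order.

If $S\subseteq W_m$, then $|S|\le3$ and $\Nn_S$ has at most $3+\pi_G(3)\le K$
parts. Otherwise $W_{t+1}\subseteq S\subseteq W_t$ for some $t<m$. A ball of
radius $3r+1$ in $(V,R_{t+1})$ meets at most $k$ parts of $\P_t$, so it
contains at most $3k$ vertices of $S\subseteq W_t$. As $\P_t$ is homogeneous
modulo $R_{t+1}$, Lemma~\ref{lem:count}(b) shows that every ball of radius $3r$
in $(V,R_{t+1})$ meets at most $K$ parts of $\Nn_S$. Since
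$S\supseteq W_{t+1}$, we may apply Lemma~\ref{lem:cover} to
$(\P_{t+1},R_{t+1})$. For the resulting flip $G'$, the set
$\Ball^r_{\Nn_S}(z)\subseteq\Ball^r_{G'}(z)$ meets at most $K(2K+1)^r$ parts of
$\Nn_S$, for every $z\in V$.
\end{proof}

Note that the order is computed from the merge sequence in polynomial time,
without reference to~$r$.

\section{Deriving the main results}\label{sec:proofs}

\paragraph{Bounded merge-width}
Lemma~\ref{lem:easy} gives $(1)\to(2)\to(3)$ and $(4)\to(3)$. As
$\pi_G(M)\le2^M$, Theorem~\ref{thm:merge} gives $(3)\to(1)$ and
Theorem~\ref{thm:order} gives $(1)\to(4)$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\paragraph{Almost bounded merge-width}
The \emph{VC-dimension} of $G$ is the largest $d$ with $\pi_G(d)=2^d$, and then
$\pi_G(M)\le(M+1)^d$ for all $M$~\cite{Sau72,She72}. For the two remaining
theorems we need to bound it. We follow the argument of~\cite[Lem.~7.1]{Dra26},
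with a random graph in place of an explicit one.

\begin{lemma}\label{lem:vc}
Let $n$ be sufficiently large and let $G$ have VC-dimension at least $2n$. Then
there are $2n$ vertices such that every induced subgraph $H$ of $G$ containing
them satisfies $\pmw_2(H)\ge n/60$.
\end{lemma}

\begin{proof}
By the Chernoff and union bounds, a random bipartite graph with sides $A,B$ of
size $n$ has the following property with positive probability: for any four
vertices on one side, each of the $16$ possible neighbourhoods among them
occurs at least $n/20$ times on the other side. Fix such a graph, and identify
$A$ with half of a $2n$-element subset of $V$ on which all neighbourhoods occur
in $G$. Each subset of $A$ is the neighbourhood in $A$ of at least
$2^n\ge 2n$ vertices of $G$. We can therefore identify $B$ with a subset of
$V\setminus A$, preserving adjacency between $A$ and $B$.

Given a partition sequence of $H$, let $t$ be least such that a part of
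$\P_{t+1}$ contains four vertices $w_1,\dots,w_4$ of one side, say $A$. Let
$z,v\in B$ have neighbourhoods $\{w_1,w_2\}$ and $\{w_1,w_3\}$ among them. A
$\P_{t+1}$-flip keeps or complements each of these two neighbourhoods, and in
all cases they intersect. So for fixed $z$, the ball $\Ball^2_{\P_{t+1}}(z)$
contains at least $n/20$ vertices of $B$. Each part of $\P_t$ contains at most
three of them.
\end{proof}

Suppose that one of the four notions is almost bounded on a hereditary class
$\C$. Then so is partition merge-width, by Lemma~\ref{lem:easy}, and $\C$ has
bounded VC-dimension, by Lemma~\ref{lem:vc}. For each $r$, the bounds in
Theorems~\ref{thm:merge} and~\ref{thm:order} are then polynomial in $k$ on
$\C$. With Lemma~\ref{lem:easy}, this proves Theorem~\ref{thm:almost}.\qed

\paragraph{Infinite radius}
Take $r\ge|V|$. By Lemma~\ref{lem:easy}, a bound on any of the four parameters
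gives a bound on $\pmw_\infty$. This in turn bounds $\mw_\infty$ and
$\tmw_\infty$ by Theorem~\ref{thm:merge}, the VC-dimension by
Lemma~\ref{lem:vc}, and hence $\dmw_\infty$ by Theorem~\ref{thm:uniform} below.
Since $\mw_\infty$ and clique-width are bounded on the same
classes~\cite[Thm.~7.1]{DT25}, Theorem~\ref{thm:cw} follows.\qed

\appendix

\section{A bound independent of the radius}\label{app}

Here we recover the bound of~\cite[Thm.~6.1]{Dra26}, with radius $11r+3$ in
place of $17r+3$. It is used only for Theorem~\ref{thm:cw}.

\begin{theorem}\label{thm:uniform}
Let $G$ have VC-dimension at most $d$, where $d\ge1$, and let
$k=\mw_{11r+3}(G)$. Then $\dmw_r(G)\le M+k\cdot\pi_G(M)$ for some
$M=\Oh(dk^3)$.
\end{theorem}

The idea of using duals and of splitting parts in two is
from~\cite{BDG22,Dra26}, and the counting in Lemma~\ref{lem:duals} is that
of~\cite[Lem.~6.8]{Dra26}. The argument is shorter here because our split
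partitions still refine one another.

A set $Z$ \emph{dominates} $Y$ if each $y\in Y$ has $E(x,y)=1$ for some
$x\in Z$, and \emph{anti-dominates} $Y$ if the same holds with $E(x,y)=0$. A
\emph{dual} for $(X,Y)$ is a subset of $X$ dominating $Y$ or a subset of $Y$
anti-dominating $X$. We use the following consequence of the minimax and
$\varepsilon$-net theorems~\cite[Thm.~E.2]{Tor23}: if $G$ has VC-dimension at
most $d$, then every pair of non-empty sets $X,Y\subseteq V$ has a dual of size
$\Oh(d)$.

\begin{lemma}\label{lem:duals}
For partitions $\Q_1\preceq\dots\preceq\Q_m$ of $V$, there are sets
$D_m\subseteq\dots\subseteq D_1$ such that for each $t$:
\begin{enumerate}[nosep,label=(\alph*)]
\item $D_t$ contains a dual for every $(X,Y)\in\Q_t^2$, and
\item if $\Q_t$ is homogeneous modulo $R$ and $\Ball_R^{\rho+2}(z)$ meets at
most $\ell$ parts of $\Q_t$, then $|D_t\cap\Ball^\rho_R(z)|=\Oh(d\ell^3)$.
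\end{enumerate}
\end{lemma}

\begin{proof}
Start with $D=\varnothing$. For $t=m,\dots,1$, process all $(X,Y)\in\Q_t^2$ as
follows, and let $D_t$ be the resulting $D$. Take a dual $Z$ for $(X,Y)$ of
size $\Oh(d)$. If $Z\subseteq X$ dominates $Y$, add to $D$ a minimal subset of
$Z$, called a \emph{batch}, that makes $D\cap X$ dominate $Y$. Each vertex $x$
of the batch then has a \emph{private} vertex in $Y$, whose only neighbour in
$D\cap X$ at this moment is $x$. In the other case, do the same with $X,Y$
exchanged and $E$ replaced by $1-E$.

For (b), fix $X\in\Q_t$. By symmetry, it suffices to show that at most
$\ell^2+1$ batches of the first kind in $D_t$ meet $X\cap\Ball_R^\rho(z)$.
Suppose there are more, and choose a vertex of $X\cap\Ball_R^\rho(z)$ from
each. For every chosen vertex $x$ but the earliest, the private vertex of $x$
is adjacent to $x$ and not to the earliest one, so it lies in
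$\Ball_R^{\rho+1}(z)$ by Lemma~\ref{lem:count}(a). Hence some chosen vertices
$x_1,\dots,x_{\ell+1}$, listed in order of insertion, have private vertices
$y_1,\dots,y_{\ell+1}\in Y\cap\Ball_R^{\rho+1}(z)$ for a single $Y\in\Q_t$. If
$x_i$ was added for the pair $(X_i,Y_i)$, then
$X_1\supseteq\dots\supseteq X_{\ell+1}\supseteq X$ and $Y_i\supseteq Y$.

Let $i\le\ell$. Just after the batch of $x_i$ is added, $y_{i+1}$ has a
neighbour $w_i\in D\cap X_i$. As $y_{i+1}$ is private for the later vertex
$x_{i+1}$, we have $w_i\notin X_{i+1}$. In particular $w_i\ne x_i$, so $w_i$ is
not adjacent to $y_i$, and $w_i\in\Ball_R^{\rho+2}(z)$ by
Lemma~\ref{lem:count}(a). This ball thus meets $X_{\ell+1}$ and all $\ell$ sets
$X_i\setminus X_{i+1}$. These are $\ell+1$ pairwise disjoint unions of parts of
$\Q_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take a merge sequence $(\P_1,R_1),\dots,(\P_m,R_m)$ of radius-$(11r+3)$ width
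$k$, with nested witness sets $W_t$ as in Section~\ref{sec:order}. The
\emph{clusters} of $X\in\P_t$ are the components of the graph on $X$ that joins
vertices with $\dist_{R_t}\le2$. Call $X\in\P_t$ \emph{small} if
$|W_t\cap X|\le2$. Every vertex of a small part is within distance $2$ of one
of its witnesses, and if the two witnesses share a cluster then they are within
distance $6$. So a small part has at most two clusters, each of diameter at
most $10$ in $\dist_{R_t}$.

Obtain $\Q_t$ by splitting each $X\in\P_t$ along the clusters of all small
parts $X'\in\P_j$ with $j\ge t$ and $X\subseteq X'$. Then
$\Q_1\preceq\dots\preceq\Q_m$. Clusters only grow with $j$, so only the least
such $j$ matters, and $X$ is split into at most two parts. Let $D_t$ be given
by Lemma~\ref{lem:duals}, and order $V$ so that every $S_t=W_t\cup D_t$ is a
prefix.

Let $S$ be any prefix. As $|\Q_m|\le2$, Lemma~\ref{lem:duals}(b) with
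$R=\binom V2$ gives $|S_m|=\Oh(d)$, which settles the case $S\subseteq S_m$. So
let $S_{t+1}\subseteq S\subseteq S_t$, and measure distances in $(V,R_{t+1})$.
By Lemma~\ref{lem:duals}(b) with $\ell=2k$, a ball of radius $11r+1$ contains
at most $M=\Oh(dk^3)$ vertices of $S$. By Lemma~\ref{lem:count}(b), a ball of
radius $11r$ meets at most $M+k\cdot\pi_G(M)$ parts of $\Nn_S$. It remains to
show that $\Nn_S$ is homogeneous modulo the pairs at distance at most $11$, for
then $\Ball^r_{\Nn_S}(z)\subseteq\Ball^{11r}(z)$.

Suppose not. Then there are $A,B\in\Nn_S$, $u,u'\in A$, and $v,v'\in B$ with
$E(u,v)=1$ and $E(u',v')=0$, where both pairs are at distance more than $11$.
Lemma~\ref{lem:narrow} gives $\dist(u,v')\le3$. Let $X,Y\in\Q_{t+1}$ contain
$v'$ and $u$, respectively. We claim that $E(s,v')=E(u,v)$ for every
$s\in S\cap Y$. If $\dist(s,v)>1$, then $E(s,v')=E(s,v)=E(u,v)$ by
\eqref{eq:hom}. Otherwise $\dist(s,u)>10$. Then $\dist(s,v')>1$, and the part
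of $\P_{t+1}$ containing $Y$ is not small. One of its three witnesses $w$ is at
distance more than $1$ from both $v$ and $v'$, so
\[
E(s,v')=E(w,v')=E(w,v)=E(u,v).
\]
This proves the claim. Exchanging $u$ with $v'$ and $v$ with $u'$, we likewise
get $E(s,u)=E(u',v')$ for every $s\in S\cap X$. Thus $v'\in X$ is adjacent to
all of $S\cap Y$, and $u\in Y$ has no neighbour in $S\cap X$. So $S$ contains
no dual for $(X,Y)$, which contradicts $D_{t+1}\subseteq S$.
\end{proof}

\end{document}
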